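\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\ecoreg}{ecoreg}

\begin{document}

\title{Complements and essential coregularity of Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We introduce the essential coregularity of a log Calabi--Yau pair. It is at most the coregularity, and it vanishes whenever the source of the pair is an abelian variety, of any dimension. For hyperstandard coefficients, we show that it bounds the complements of Fano type pairs and the index of rationally connected log Calabi--Yau pairs. This extends theorems of Figueroa, Filipazzi, Moraga, and Peng to pairs of unbounded coregularity. In essential coregularity $0$ and for standard coefficients, we obtain $12$-complements and an index dividing $1260$. Both constants are optimal. We also replace the bound $120\lambda^2$ for the index of pairs of coregularity $1$ by the optimal one.
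\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By a theorem of Birkar~\cite{Bir19}, Fano varieties of a given dimension have complements of bounded index. Figueroa, Filipazzi, Moraga, and Peng~\cite{FFMP25} replaced the dimension with the coregularity, which disregards the toric directions of a complement. In this article, we show that the abelian directions can be disregarded as well. Of the remaining directions, only the largest Beauville--Bogomolov factor matters.

\subsection{Log Calabi--Yau pairs and coregularity}
A \emph{log Calabi--Yau pair} is a projective lc pair $(X,B)$ with $K_X+B\sim_\qq0$. Its \emph{source} is the klt log Calabi--Yau pair $(S,B_S)$ induced on a minimal lc center of a dlt modification. A klt pair is its own source. The source is well defined up to crepant birational equivalence~\cite[Theorem 4.45]{Kol13}, and its dimension is the \emph{coregularity} of $(X,B)$.

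An \emph{$N$-complement} of a pair $(X,B)$ is a boundary $B^+\geq B$ such that $(X,B^+)$ is lc and $N(K_X+B^+)\sim0$. A \emph{$\qq$-complement} is an $N$-complement for some $N$. The pair is of \emph{Fano type} if there is $\Delta\geq B$ with $(X,\Delta)$ klt and $-(K_X+\Delta)$ ample. We use the hyperstandard coefficient sets
\[
\Phi_\lambda=\left\{1-\tfrac rk \;\middle|\; k\in\zz_{>0},\ r\in\tfrac1\lambda\zz\cap[0,1]\right\},\qquad \lambda\in\zz_{>0}.
\]
Thus, $\Phi_1$ is the set of standard coefficients, and a boundary of Weil index $\lambda$ has coefficients in $\Phi_\lambda$.

Filipazzi, Mauri, and Moraga~\cite{FMM25} determined the index in coregularity $0$. In~\cite[Theorems 6 and 7]{FFMP25}, indices and complements are bounded in coregularity $c$, assuming the index conjecture and the boundedness of B-representations in dimension $c$. These two conjectures have recently been settled~\cite{OAI26,UI26}. The resulting bounds necessarily tend to infinity with $c$.

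\subsection{Essential coregularity}
By the decomposition theorem of Matsumura and Wang~\cite{MW21}, a terminalization of the source has a quasi-\'etale cover
\[
(F,B_F)\times A\times Y_1\times\dots\times Y_k.
\]
Here, $F$ and all its quasi-\'etale covers are rationally connected, $A$ is an abelian variety, and each $Y_i$ is an irreducible Calabi--Yau or irreducible symplectic variety. We define the \emph{essential coregularity} by
\[
\ecoreg(X,B)=\max\{\dim F,\dim Y_1,\dots,\dim Y_k\}.
\]
It is a crepant birational invariant (Lemma~\ref{lem:splitting}). For comparison, the coregularity equals $\dim F+\dim A+\sum\dim Y_i$.

\subsection{Complements of Fano type pairs}
Our main theorem bounds complements independently of both the dimension and the coregularity.

\begin{introthm}\label{thm:comp}
Let $e\geq0$ and $\lambda\geq1$ be integers. There is a constant $N=N(e,\lambda)$ with the following property. Let $(X,B)$ be a projective pair such that:
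\begin{itemize}
\item $(X,B)$ is of Fano type;
\item the coefficients of $B$ lie in $\Phi_\lambda$; and
\item $(X,B)$ has a $\qq$-complement $B+R$ with $\ecoreg(X,B+R)\leq e$.
\end{itemize}
Then, $(X,B)$ has an $N$-complement $B^+$ such that every lc place of $(X,B+R)$ is an lc place of $(X,B^+)$.
\end{introthm}

A complement of minimal coregularity recovers~\cite[Theorem 7]{FFMP25} for such pairs. For $e=0$ and standard coefficients, we find the best constant.

\begin{introthm}\label{thm:12}
In Theorem~\ref{thm:comp}, we can take $N(0,1)=12$. In particular, a Fano type pair with standard coefficients has a $12$-complement if it has a $\qq$-complement whose source is an abelian variety.
\end{introthm}

Example~\ref{ex:12} gives such pairs with no $N$-complement for $N<12$ and with arbitrarily large absolute coregularity.

\subsection{Index of log Calabi--Yau pairs}
The proof of Theorem~\ref{thm:comp} goes through the corresponding statement for the index.

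\begin{introthm}\label{thm:index}
Let $e\geq0$ and $\lambda\geq1$ be integers. There is a constant $I=I(e,\lambda)$ such that $I(K_X+B)\sim0$ for every rationally connected log Calabi--Yau pair $(X,B)$ with coefficients in $\Phi_\lambda$ and $\ecoreg(X,B)\leq e$. We can take $I(0,\lambda)=\lcm(\lambda,1260)$.
\end{introthm}

The index $1260$ is attained by a reduced pair (Example~\ref{ex:1260}). Rational connectedness is needed, and neither $F$ nor the Calabi--Yau factors can be omitted from the definition of $\ecoreg$ (Example~\ref{ex:needed}).

In coregularity $1$, the bound of~\cite[Theorem 2]{FFMP25} is $120\lambda^2$. For pairs, the optimal bound is the following.

\begin{introthm}\label{thm:coreg1}
Let $(X,B)$ be a log Calabi--Yau pair of coregularity $1$ with coefficients in $\Phi_\lambda$. Set $\lambda'=\lcm(2,\lambda)$. Then, $k\lambda'(K_X+B)\sim0$ for some positive integer $k\leq\max\{3,2\lambda-1\}$. For every $\lambda$, some such pair of Weil index $\lambda$ has index exactly $\lambda'\max\{3,2\lambda-1\}$.
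\end{introthm}

\subsection{Kawamata log terminal singularities}
As in~\cite[Theorems 9 and 10]{FFMP25}, the global statement has a local consequence.

\begin{introthm}\label{thm:local}
Let $(X;x)$ be a klt singularity. Assume that $x$ is an lc center of an lc pair $(X,R)$ whose source over $x$ is an abelian variety. Then, near $x$, there is a $12$-complement of $X$ having $x$ as an lc center.
\end{introthm}

\subsection{On the techniques and the scope of the article}
The use of B-representations of minimal centers goes back to Fujino~\cite{Fuj00,Fuj01}, and we rely on Koll\'ar's theory of sources~\cite{Kol13}. Our induction for complements follows~\cite{Bir19,FFMP25}. The main new ingredient is Theorem~\ref{thm:abelian}, which controls the abelian factor of the source. We combine it with the Reid--Tai analysis that Koll\'ar and Larsen~\cite{KL09} applied to uniruled quotients of abelian varieties. One step of its proof is a singular version of Sommese's theorem that abelian varieties of dimension at least $2$ are not ample divisors~\cite{Som76}.

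The results of~\cite{FFMP25} also allow nef parts and more general DCC coefficient sets, which we do not treat. We do not know whether the symplectic factors can be disregarded. The preprints~\cite{OAI26,UI26} enter only through Theorem~\ref{thm:input}, which is used for $e>0$. All our explicit bounds are independent of them.

\section*{Strategy of the proof}

The index of $(X,B)$ is controlled by the action of $\Bir(S,B_S)$ on pluricanonical forms. This action is a product of characters of the factors of $S$. The characters of $F$ and of the $Y_i$ have bounded order. For $A$, we must bound the simple factors, and this is where the geometry of $X$ enters.

Let $A^+$ be the part of $A$ without elliptic factors, and let $X\to Z$ be a Koll\'ar--Xu model. Suppose that a curve of $A^+$ is contracted in $Z$. The boundary is positive on this curve, so the curve has a positive normal direction in some lc center of dimension $\dim S+1$. A minimal model program on that center produces a copy of the curve of smaller degree. This cannot go on forever, so $A^+$ maps finitely to $Z$. Hence, $X$ dominates a finite quotient of $A^+$. This quotient is rationally connected, which leaves finitely many possibilities for the simple factors of $A^+$.

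To produce complements, we pass to Fano type lc places until every lc center dominates the ample model $V$ of $-(K_X+B)$. Then, $V$ is dominated by $F$, so $\dim V\leq e$. We prove an effective canonical bundle formula for $X\to V$ and apply Birkar's theorem on $V$.

\section{Preliminaries}

We work over $\cc$, and boundaries have rational coefficients. Rational connectedness refers to a resolution of singularities. Varieties of Fano type are rationally connected. The sets $\Phi_\lambda$ are preserved by divisorial adjunction; they are the derived sets $D_\lambda$ of~\cite{FFMP25}.

\subsection{Residues and B-representations}
A \emph{generator of degree $m$} of $(X,B)$ is a rational $m$-canonical form with divisor $-mB$. We say that an even integer $m>0$ is \emph{admissible} for a klt log Calabi--Yau pair if the pair has a generator of degree $m$ fixed by all its crepant birational self-maps.

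\begin{theorem}[{\cite{UI26}; see also~\cite{OAI26}}]\label{thm:input}
There is an even multiple $m(d,\lambda)$ of $\lambda$ that is admissible for every klt log Calabi--Yau pair of dimension at most $d$ with coefficients in $\Phi_\lambda$.
\end{theorem}

Only finitely many coefficients occur here, by the global ACC~\cite[Theorem 1.5]{HMX14}. We take $m(0,\lambda)=\lcm(2,\lambda)$.

On a dlt pair, a generator $\omega$ of even degree has a residue $\omega_S$ on every lc center $S$, and $\omega_S$ is a generator of $(S,B_S)$.

\begin{theorem}[Fujino, Koll\'ar]\label{thm:residue}
Let $(X,B)$ be a dlt pair, let $X\to Z$ be a contraction, and let $m$ be even.
\begin{enumerate}
\item Assume that $Z=\{z\}$ is a point, or that $(Z,z)$ is a germ of a smooth curve and $\lfloor B\rfloor$ contains the reduced fiber over $z$. Let $\omega$ be a generator of degree $m$, and let $S$ be a minimal lc center over $z$. Let $h$ be a crepant birational self-map covering an automorphism of $(Z,z)$, and write $h^*\omega=u\omega$. Then, $h_S^*\omega_S=u(z)\omega_S$ for some $h_S\in\Bir(S,B_S)$.
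\item Assume that $(X,B)$ is log Calabi--Yau and that every lc center dominates $Z$. Let $S\to Z_S\to Z$ be the Stein factorization for a minimal lc center $S$. Then, $Z_S\to Z$ is Galois. Each element of the Galois group lifts to an element of $\Bir(S,B_S)$ that fixes the residue of every generator of even degree of the generic fiber.
\end{enumerate}
\end{theorem}

We refer to~\cite[proof of Lemma 4.9]{Fuj00} and~\cite[Theorems 4.40 and 4.45, and their proofs]{Kol13}. The assertions on residues hold because minimal centers are identified there through $\pp^1$-links, which preserve residues of even degree.

\subsection{Cyclic covers}
In this subsection, we reduce the index of a pair to its source.

\begin{lemma}\label{lem:cover}
Let $(X,B)$ be a dlt log Calabi--Yau pair with coefficients in $\Phi_\lambda$, and let $m$ be an even multiple of $\lambda$. Let $k>0$ be minimal with $km(K_X+B)\sim0$. There is a crepant cyclic cover $(X_1,B_1)\to(X,B)$ of degree $k$ such that:
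\begin{enumerate}
\item $(X_1,B_1)$ is dlt with coefficients in $\Phi_\lambda$, and $m(K_{X_1}+B_1)\sim0$;
\item some crepant birational self-map of its source acts on the generator of degree $m$ by a primitive $k$-th root of unity; and
\item if $(X,\{B\})$ is of Fano type, then so is $X_1$.
\end{enumerate}
Furthermore, if $m$ is admissible for the source of $(X,B)$, then $k=1$.
\end{lemma}

\begin{proof}
We adjoin a $k$-th root $\omega$ of a generator of degree $km$. The cover is irreducible by the minimality of $k$, and its Galois group acts faithfully on $\omega$. Along a component with coefficient $1-r/l$, the ramification index $\rho$ is the denominator of $mr/l$. Hence, $\rho$ divides $l$, and the coefficient upstairs is $1-\rho r/l\in\Phi_\lambda$. The cover is \'etale over the generic point of every lc center. This gives (1). Theorem~\ref{thm:residue}(1) gives (2). A boundary $\Delta\geq\{B\}$ has effective log pull-back, which gives (3).

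Now, assume that $m$ is admissible. Let $S_1\subset X_1$ be a minimal lc center with image $S$. The residue $\omega_{S_1}$ is a constant multiple of the pull-back of a generator on $S$. Thus, it is fixed by the stabilizer of $S_1$, and this stabilizer is trivial. So $S_1\to S$ is birational, and (2) forces $k=1$.
\end{proof}

\subsection{Splittings}
Let $(S,B_S)$ be a klt log Calabi--Yau pair. A terminalization $S^t\to S$ extracts exactly the exceptional divisors of log discrepancy at most $1$~\cite[Corollary 1.4.3]{BCHM10}. It is smooth in codimension $2$. Crepant birational maps between terminalizations are isomorphisms in codimension $1$.

By~\cite[Theorem 1.2]{MW21} and~\cite{HP19}, the pair on $S^t$ has a quasi-\'etale cover $(F,B_F)\times A\times\prod Y_i$, with $F$ rationally connected, $A$ abelian, and each $Y_i$ irreducible Calabi--Yau or irreducible symplectic. If $\dim F$ is minimal, then all quasi-\'etale covers of $F$ are rationally connected. We call a product cover with this last property a \emph{splitting}. After an isogeny, we assume that $A=\prod A_j$ is the product of its isotypic components.

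\begin{lemma}\label{lem:splitting}
With this notation, the following statements hold.
\begin{enumerate}
\item The dimensions of $F$ and of the $Y_i$, and the isogeny class of $A$, only depend on the crepant birational class of $(S,B_S)$.
\item There is a Galois splitting $\tilde S\to S^t$ to which every element of $\Bir(S,B_S)$ lifts. Each lift is a product of a crepant birational self-map of $F$, automorphisms of the varieties $A_j$, and birational maps permuting the $Y_i$.
\item Let $(S',B')$ be a log Calabi--Yau pair crepant birational to $(S,B_S)$. The normalization of $S'$ in $\cc(\tilde S)$ is a product $F'\times A\times\prod Y_i'$ of birational models of the factors. It is quasi-\'etale over $S'$, and its boundary is pulled back from $F'$. Its divisor classes are sums of classes from the factors, and its contractions are products of contractions of the factors.
\end{enumerate}
\end{lemma}

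\begin{proof}
The factors define foliations on a splitting $U$, which we describe intrinsically. As $F$ has no reflexive forms of positive degree, $T_F$ is the common kernel of all such forms on $U$. The group $\operatorname{Aut}^0(F,B_F)$ is linear, and it is an abelian variety by~\cite[Proposition 4.6]{Amb05}, so it is trivial. The sheaves $T_{Y_i}$ are stable of slope $0$~\cite[Proposition 8.20]{GKP16}, so neither they nor their duals have sections. Hence, $T_A$ is generated by the vector fields tangent to the boundary. The isotypic decomposition of its leaves determines the $T_{A_j}$. By the K\"unneth formula,
\[
\operatorname{End}(T_U)=\operatorname{End}(T_F\oplus T_A)\times\cc^k.
\]
So the $T_{Y_i}$ are the images of the primitive central idempotents that kill $T_F\oplus T_A$.

Every quasi-\'etale cover of $U$ is dominated by a product of covers of the factors, which is again a splitting. Hence, these descriptions are valid on every quasi-\'etale cover of $U$. Comparing two splittings on a common cover, we obtain (1).

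Write $\pi_1(U^{\rm reg})=\prod\pi_\alpha$ according to the factors. The group $\pi_1((S^t)^{\rm reg})$ is finitely generated, so it has a characteristic subgroup $H\subset\prod\pi_\alpha$ of finite index. Every element of $\Bir(S,B_S)$ lifts to the cover defined by $H$, and each lift permutes the foliations. Thus, it permutes the fundamental groups $H\cap\pi_\alpha$ of the general leaves. The cover defined by $\prod(H\cap\pi_\alpha)$ satisfies (2).

In (3), the map from $\tilde S$ to the normalization is a birational contraction, because $S^t\dashrightarrow S'$ is one. There are no non-zero homomorphisms between the Albanese varieties of distinct factors. So the class group of $\tilde S$ is the direct sum of those of its factors, and every section ring on $\tilde S$ is a Segre product. We apply this to an ample divisor on the normalization, or on the target of a contraction. The other assertions can be checked in codimension $1$.
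\end{proof}

From now on, $\tilde S$ denotes a splitting as in (2), and a \emph{lift} means a lift to $\tilde S$ of an element of $\Bir(S,B_S)$. Deck transformations are lifts of the identity.

\subsection{Koll\'ar--Xu models}
We need a dlt version of these models in which the boundary stays positive on the lc centers.

\begin{lemma}\label{lem:kx}
Every log Calabi--Yau pair is crepant birational to a $\qq$-factorial dlt pair $(X,B)$ with a contraction $\pi\colon X\to Z$ such that:
\begin{enumerate}
\item every lc center dominates $Z$; and
\item there are an effective divisor $H$ supported on $\lfloor B\rfloor$ and a dense open set $X^0$ meeting every lc center, such that $H\cdot C>0$ for every curve $C$ that is contracted by $\pi$ and meets $X^0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the klt case, we take $Z=X$. Otherwise, we use~\cite[Theorem 49]{KX16}; see also~\cite[Theorem 4.2 and Remark 4.3]{FS23}. It gives a crepant model $(\bar X,\bar B)\to Z$ that satisfies (1), is klt outside $\lfloor\bar B\rfloor$, and carries an effective relatively ample divisor $\bar H$ with support $\lfloor\bar B\rfloor$.

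Choose a log resolution $p\colon X^\sharp\to\bar X$ with an exceptional divisor $G\geq0$ such that $-G$ is $p$-ample. For small $\delta>0$, the divisor $p^*\bar H-\delta G$ is ample over $Z$, and it has positive coefficient at every lc place on $X^\sharp$. The usual MMP over $\bar X$ yields a $\qq$-factorial dlt modification $X$. The map $X\dashrightarrow X^\sharp$ is an isomorphism on an open set $X^0$ meeting every lc center. Let $H$ be the push-forward of $p^*\bar H-\delta G$. For $C$ as in (2), some effective divisor $\qq$-linearly equivalent to $H$ over $Z$ meets $C\cap X^0$ without containing $C$.
\end{proof}

\subsection{Automorphisms of small age}
If a linear map of finite order has eigenvalues $e^{2\pi ia_j}$ with $0\leq a_j<1$, then its \emph{age} is $\sum a_j$. The next lemma is of the type studied in~\cite{KL09}.

\begin{lemma}\label{lem:age}
Let $A$ be an abelian variety containing no elliptic curve. Let $h$ be an automorphism of finite order fixing the origin, with $0<\age(h)<1$. Then, $12\age(h)\notin\zz$. Furthermore, $A$ contains a non-zero abelian subvariety whose Hodge decomposition is defined over $\qq(\zeta_n)$ for some $n\in\{5,7,9,15\}$.
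\end{lemma}

\begin{proof}
Let $n>1$ be the order of an eigenvalue. Let $A_n\subset A$ be the abelian subvariety corresponding to the eigenvalues of order $n$. If $n=2$, then $\age(h)<1$ makes $A_n$ an elliptic curve. Hence, $n\geq3$. Two conjugate eigenvalues would contribute $1$ to the age. As $H_1(A_n,\qq)$ is a $\qq(\zeta_n)$-vector space, the eigenvalues on $A_n$ form a CM type $\Psi\subset\{1,\dots,n-1\}$, with constant multiplicity. In particular, the Hodge decomposition of $A_n$ is defined over $\qq(\zeta_n)$.

Let $s(n)$ be the sum of the positive integers smaller than $n/2$ and coprime to $n$. Then, $s(n)\leq\sum_{j\in\Psi}j<n$. By M\"obius inversion,
\[
8s(n)=n\varphi(n)-\sum_{d\mid n,\ n/d\text{ odd}}\mu(d)d\geq n(\varphi(n)-1).
\]
So $\varphi(n)\leq8$. The values $n=16,20,24,30$ have $s(n)\geq n$. For $n=3,4,6,8,12$, every CM type is induced from a quadratic field, so $A_n$ would contain an elliptic curve. In the remaining cases, the values of $\sum_{j\in\Psi}j/n$ below $1$ are:
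\[
\begin{array}{c|ccccccc}
n&5&10&7&14&9&18&15\\ \hline
&\frac35,\frac45&\frac25,\frac45&\frac67&\frac9{14},\frac{13}{14}&\frac79,\frac89&\frac{13}{18},\frac{17}{18}&\frac{14}{15}
\end{array}
\]
The only sum of two or more entries that is below $1$ is $\frac25+\frac25$. Thus, $\age(h)$ appears in the table, and no entry lies in $\frac1{12}\zz$.
\end{proof}

\section{Abelian factors of the source}

In this section, we show that the non-elliptic abelian factors of the source extend to the ambient variety, up to a finite quotient.

Fix a klt log Calabi--Yau pair $(S,B_S)$. Write $\tilde S=A^+\times T$, where $A^+$ is the product of the $A_j$ containing no elliptic curve. The fixed locus of a non-trivial automorphism $h$ of $A^+$ has codimension at least $2$. Indeed, if it is non-empty, then its codimension is the dimension of the abelian subvariety $(h-1)A^+$, taking a fixed point as the origin.

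Given a smooth curve $C_0\subset A^+$, we set $C=(C_0+a)\times\{t\}$ for a general point $(a,t)\in\tilde S$. For a crepant birational map $\alpha\colon S\dashrightarrow S'$, we denote by $C_\alpha$ the induced morphism $C\to S'$. We write $L\cdot C_\alpha$ for the degree of the pull-back of a divisor $L$.

\begin{proposition}\label{prop:mfs}
Let $(W,B_W)$ be a $\qq$-factorial plt log Calabi--Yau pair, and set $D=\lfloor B_W\rfloor$. Let $f\colon W\to Z$ be a $(K_W+\{B_W\})$-Mori fiber space. Let $\alpha$ be a crepant birational map from $S$ to a component $S'$ of $D$. Then, there is a crepant birational map $\beta$ from $S$ to a component of $D$ such that $f\beta=f\alpha$ and $D\cdot C_\beta\leq0$.
\end{proposition}

\begin{proof}
The divisor $D$ is $f$-ample, and its components are normal and disjoint. Hence, each of them dominates $Z$. If $f$ has relative dimension at least $2$, then the general fiber of $D\to Z$ is connected, and so irreducible. Otherwise, $D\to Z$ has degree $1$ or $2$. In degree $2$, its birational involution $\iota$ is crepant~\cite[Proposition 4.37]{Kol13}.

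By Lemma~\ref{lem:splitting}(3), we have a finite Galois cover $\phi\colon A^+\times T'\to S'$, with group $G$. The Stein factorization of $f\phi$ has the form
\[
A^+\times T'\to(A^+/A_0)\times T_0\xrightarrow{\ \nu\ }Z.
\]

\noindent\textit{Step 1.} In this step, we show that $A_0=0$.\smallskip

Assume otherwise. Then, $\dim A_0\geq2$. A general fiber $W_z$ is a klt Fano variety of dimension at least $3$, with the ample divisor $S'_z$.

Let $G_0\subset G$ be the kernel of the action on $A^+$. We claim that $G/G_0$ acts freely in codimension $2$ on $A^+\times(T'/G_0)$. A non-trivial element fixing a subset of codimension at most $2$ must act trivially on $T'/G_0$. Then, one of its representatives acts trivially on $T$, and it fixes a subset of codimension $2$ of $\tilde S$. This is impossible, as $S^t$ is smooth in codimension $2$ and so $\tilde S\to S^t$ is \'etale in codimension $2$.

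Let $V\subset W_z$ be a general complete intersection threefold, with $V=W_z$ if $\dim W_z=3$. Set $\Sigma=V\cap S'_z$. By the claim, $\Sigma$ has a finite \'etale cover with a non-constant morphism to $A^+$. Thus, $\Sigma$ has connected \'etale covers of arbitrarily large degree.

Since $V$ is Cohen--Macaulay and $\Sigma$ supports an ample divisor, each of these covers extends to a Zariski neighborhood of $\Sigma$ in $V$~\cite[Expos\'es X and XII]{SGA2}. The complement of such a neighborhood is finite. By purity, we obtain connected \'etale covers of $V\cap W_z^{\rm reg}$ of arbitrarily large degree. However, $\pi_1(V\cap W_z^{\rm reg})\simeq\pi_1(W_z^{\rm reg})$ by~\cite[II.1.2]{GM88}, and this group is finite by~\cite{Bra21}. This is a contradiction.\smallskip

\noindent\textit{Step 2.} In this step, we base change $f$ to $C$.\smallskip

The finite morphism $\nu\colon A^+\times T_0\to Z$ is Galois. Its group is induced by $G$ and, if $\iota$ exists and preserves $S'$, by a lift of $\iota$. So this group acts by product automorphisms. An element fixing a general point of $T_0$ acts trivially on $T_0$. Hence, $\nu$ is \'etale on $U\times T_0^\circ$, where $U\subset A^+$ has complement of codimension at least $2$ and $T_0^\circ\subset T_0$ is smooth, open, and dense.

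A general translate of $C_0$ lies in $U$. Thus, $C$ maps to the smooth locus of $Z$, and $K_Z$ has degree $0$ on $C$. Let $W_C=W\times_ZC$, with projection $\tau\colon W_C\to W$. The evaluation map $(x,a,t)\mapsto\nu(x+a,t)$ of our family of curves is smooth along its general member. It follows that $(W_C,\tau^*\{B_W\})$ is klt and $K_{W_C/C}=\tau^*K_{W/Z}$. Therefore,
\begin{equation}\label{eq:relative}
K_{W_C/C}+\tau^*\{B_W\}+\tau^*D\sim_\qq0.
\end{equation}

\noindent\textit{Step 3.} In this step, we show that $\tau^*D$ is not nef and big.\smallskip

Otherwise, we can write $\tau^*D\sim_\qq D_0+\delta W_x$, where $\delta>0$, $W_x$ is a fiber over $C$, and $(W_C,\tau^*\{B_W\}+D_0)$ is a klt pair. By~\eqref{eq:relative}, its relative log canonical divisor is $\qq$-linearly equivalent to $-\delta W_x$. This contradicts the canonical bundle formula, in which the discriminant and the moduli part have nonnegative degree~\cite{Amb04}.\smallskip

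\noindent\textit{Step 4.} In this step, we conclude the proof.\smallskip

The divisor $\tau^*D$ is effective and ample over $C$. An effective divisor that is ample on its own support is nef and big. By Step 3, $\tau^*D$ fails to be ample on some horizontal component of its support.

Suppose that $D\to Z$ has irreducible general fiber. Then, the only horizontal component is the image of the finite morphism $C\times T_1\to W_C$, where $T_1$ is the fiber of $T'\to T_0$ through $t$. The pull-back of $D$ to $C\times T_1$ is the sum of an ample class from $T_1$ and a class of degree $D\cdot C_\alpha$ from $C$. So $D\cdot C_\alpha\leq0$, and we take $\beta=\alpha$.

If $D\to Z$ has degree $2$, then the horizontal components are the two sections $C_\alpha$ and $C_{\iota\alpha}$. We take $\beta=\alpha$ or $\beta=\iota\alpha$.
\end{proof}

\begin{theorem}\label{thm:abelian}
Let $(X,B)$ be a log Calabi--Yau pair with source $(S,B_S)$. Let $m$ be even with $m(K_X+B)\sim0$. There is a group $\Gamma$ of lifts such that:
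\begin{itemize}
\item $\Gamma$ fixes the generator of degree $m$ of $\tilde S$;
\item $\Gamma$ acts on $A^+$ through a finite group; and
\item there is a dominant rational map $X\dashrightarrow A^+/\Gamma$.
\end{itemize}
\end{theorem}

\begin{proof}
We may assume that $\pi\colon X\to Z$ and $H$ are as in Lemma~\ref{lem:kx}, and that $S$ is a minimal lc center. The Stein factorization of the map from $\tilde S$ to $Z$ has the form $(A^+/A_0)\times T_0$. In Steps 1--3, we assume that $A_0\neq0$ and derive a contradiction. We choose $C_0\subset A_0$ and an ample Cartier divisor $L$ on $X$.\smallskip

\noindent\textit{Step 1.} In this step, we choose a curve of minimal degree and a positive normal direction.\smallskip

Consider all crepant birational maps $\alpha$ over $Z$ from $S$ to minimal lc centers of $(X,B)$. We fix one for which the positive integer $L\cdot C_\alpha$ is minimal, and we call its target $S'$. Let $D_1,\dots,D_r$ be the components of $\lfloor B\rfloor$ containing $S'$. The other components are disjoint from $S'$. As $C_\alpha$ is contracted by $\pi$, we have $H\cdot C_\alpha>0$. So we may assume that $D_1\cdot C_\alpha>0$.

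Let $W$ be the component of $D_2\cap\dots\cap D_r$ containing $S'$, with $W=X$ if $r=1$. All minimal lc centers have the same dimension, so the pair $(W,B_W)$ given by adjunction is plt. The divisor
\[
D=\lfloor B_W\rfloor=(\lfloor B\rfloor-D_2-\dots-D_r)|_W
\]
is $\qq$-Cartier, its components are minimal lc centers, and $D\cdot C_\alpha>0$.\smallskip

\noindent\textit{Step 2.} In this step, we run a minimal model program on $W$.\smallskip

We pass to a small $\qq$-factorialization of $W$. The divisor $K_W+\{B_W\}\sim_\qq-D$ is not pseudo-effective over $Z$. By~\cite{BCHM10}, its MMP over $Z$ with scaling of $L$ ends with a Mori fiber space $f\colon W'\to Z'$. Let $L'$ and $D'$ be the push-forwards of $L$ and $D$. There are $\kappa>0$ and a divisor $\Theta$ on $Z'$ such that
\[
L'-\kappa D'\equiv f^*\Theta,
\]
and $W\dashrightarrow W'$ is $(L-\kappa D)$-non-positive.

No component of $D$ is contracted. Indeed, each step is crepant for $(W,B_W)$. As long as no component has been contracted, the pair is plt and the components are disjoint. A ray that is negative on one component is then negative on $D$, while all our rays are positive on $D$. In particular, the pair on $W'$ is plt.\smallskip

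\noindent\textit{Step 3.} In this step, we find a curve of smaller degree.\smallskip

Let $\beta$ be given by Proposition~\ref{prop:mfs} on $W'$. Let $p$ and $q$ be the morphisms from a common resolution to $W$ and $W'$. By the negativity lemma, the divisors
\[
p^*(L-\kappa D)-q^*(L'-\kappa D')\quad\text{and}\quad q^*L'-p^*L
\]
are effective and $q$-exceptional. The curves $C_\alpha$ and $C_\beta$ pass through general points of components of $D'$, so they do not lie in these divisors. Using $f\beta=f\alpha$, we get
\[
L\cdot C_\beta\leq L'\cdot C_\beta=(f^*\Theta+\kappa D')\cdot C_\beta\leq f^*\Theta\cdot C_\alpha\leq(L-\kappa D)\cdot C_\alpha<L\cdot C_\alpha.
\]
Since $\beta$ is a map over $Z$, this contradicts the choice of $\alpha$. Hence, $A_0=0$.\smallskip

\noindent\textit{Step 4.} In this step, we construct $\Gamma$.\smallskip

Let $\Gamma$ be the group of lifts over $Z$ that fix the generator of degree $m$. This generator is the pull-back of a residue, so $\Gamma$ contains the deck transformations. By Theorem~\ref{thm:residue}(2), the finite extension $\cc(A^+\times T_0)/\cc(Z)$ is Galois, and $\Gamma$ surjects onto its Galois group. Thus, $\Gamma$ acts on $A^+$ through a finite group, and $\cc(A^+)^\Gamma\subset\cc(Z)\subset\cc(X)$.
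\end{proof}

For the rest of the article, we set
\[
I(e,\lambda)=\lcm(1260,m(e,\lambda)).
\]

\begin{corollary}\label{cor:character}
Let $(X,B)$ be a rationally connected log Calabi--Yau pair, with arbitrary coefficients and $\ecoreg(X,B)\leq e$. Then, every lift acts trivially on the pluricanonical forms of degree $I(e,\lambda)$ of $A\times\prod Y_i$.
\end{corollary}

\begin{proof}
An automorphism of $A_j$ multiplies the volume form by an algebraic integer $\chi$ of absolute value $1$. If $A_j$ is isogenous to a power of an elliptic curve, then $\chi$ lies in $\qq$ or in an imaginary quadratic field. So
\begin{equation}\label{eq:elliptic}
\chi^{12}=1.
\end{equation}
Otherwise, Theorem~\ref{thm:abelian} shows that a finite quotient of $A_j$ is rationally connected. By the Reid--Tai criterion, some element of the group has a fixed point at which its age lies in $(0,1)$. Since $A_j$ is isotypic, Lemma~\ref{lem:age} shows that its Hodge decomposition is defined over $\qq(\zeta_n)$, with $n\in\{5,7,9,15\}$. Then, $\chi$ lies in this CM field, so it is a root of unity and $\chi^{2n}=1$. In all cases, $\chi^{1260}=1$.

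Suppose that a lift $h$ permutes $Y_1,\dots,Y_l$ cyclically. In even degree, it acts on the product of their generators as $h^l$ acts on the generator of $Y_1$. This action is trivial in degree $m(e,\lambda)$ by Theorem~\ref{thm:input}.
\end{proof}

\section{Index of log Calabi--Yau pairs}

In this section, we prove the two theorems about the index.

\begin{proof}[Proof of Theorem~\ref{thm:index}]
We may assume that $(X,B)$ is dlt. Let $S$ be a minimal lc center. The coefficients of $B_S$ lie in $\Phi_\lambda$. By Lemma~\ref{lem:splitting}(3), so do those of a crepant model of $(F,B_F)$. By Theorem~\ref{thm:input} and Corollary~\ref{cor:character}, $\tilde S$ has a generator of degree $I(e,\lambda)$ fixed by all lifts. This generator descends to $S$, so $I(e,\lambda)$ is admissible for $(S,B_S)$. We conclude by Lemma~\ref{lem:cover}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coreg1}]
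We apply Lemma~\ref{lem:cover} with $m=\lambda'$ to a dlt modification. We obtain a klt log Calabi--Yau curve $(S,B_S)$ with coefficients in $\Phi_\lambda$, and an automorphism $h$ acting on its generator of degree $\lambda'$ by a primitive $k$-th root of unity. If $S$ is elliptic, then $k\leq3$, as $\lambda'$ is even.

Assume that $S=\pp^1$, and set $\ell=\max\{2,\lambda\}$. The non-zero coefficients of $B_S$ lie in $[1/\ell,1)$. So its support has at least $3$ and at most $2\ell$ points. Hence, $h$ has finite order $n$, and $k$ divides $n$. We may write $h(x)=\zeta_nx$. The support contains a free orbit, so $n\leq2\ell$. If $n=2\ell$, then the support is a single orbit. After rescaling $x$, the generator is $(x^n-1)^{-\lambda'/\ell}dx^{\lambda'}$, on which $h$ acts by $\zeta_n^{\lambda'}=\pm1$. In all cases, $k\leq2\ell-1$. The bound is attained in Example~\ref{ex:coreg1}.
\end{proof}

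\section{Canonical bundle formula}

In this section, we prove an effective canonical bundle formula for the fibrations that appear at the end of our induction. As in~\cite{FM00}, the denominators are read off from eigenvalues of monodromy.

\begin{proposition}\label{prop:cbf}
Let $X$ be of Fano type, and let $(X,B+R)$ be a dlt log Calabi--Yau pair with $\ecoreg(X,B+R)\leq e$. Let $g\colon X\to V$ be a contraction such that:
\begin{itemize}
\item the coefficients of $B$ lie in $\Phi_\lambda$;
\item $R$ is the pull-back of an effective ample $\qq$-divisor on $V$; and
\item every lc center of $(X,B+R)$ dominates $V$.
\end{itemize}
Set $m=I(e,\lambda)$. Then, $\dim V\leq e$, and we can write
\[
m(K_X+B)\sim mg^*(K_V+B_V+\mathbf N_V),
\]
where the discriminant $B_V$ has coefficients in $\Phi_{m\cdot m!}$ and the moduli part $\mathbf N$ is such that $m\mathbf N$ is b-Cartier.
\end{proposition}

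\begin{proof}
\noindent\textit{Step 1.} In this step, we bound $\dim V$ and choose $\mathbf N$.\smallskip

Let $S$ be a minimal lc center, with finite cover $F'\times A\times\prod Y_i'$. The pull-back of $R|_S$ is part of the boundary, so it comes from $F'$. Hence, the morphism to $V$ factors through $F'$, and $\dim V\leq e$. Let $F'\to V'\to V$ be the Stein factorization.

A general fiber of $g$ is of Fano type. A terminalization of its source has the quasi-\'etale cover $F_v\times A\times\prod Y_i$, where $F_v$ is a general fiber of $F\to V'$. Splitting $F_v$, we see that the fiber of $g$ has essential coregularity at most $e$. By Theorem~\ref{thm:index}, the generic fiber has a generator $\omega$ of degree $m$. It determines a representative $\mathbf N$ of the moduli part for which the stated linear equivalence holds.

The pull-back of the residue of $\omega$ is the product of a relative form $\omega_F$ on $F'/V'$ and a generator of $A\times\prod Y_i'$. By Theorem~\ref{thm:residue}(2), $V'\to V$ is Galois, and each element of its group is induced by a lift fixing this product. By Corollary~\ref{cor:character}, this lift acts on $F'$ by a birational map fixing $\omega_F$.\smallskip

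\noindent\textit{Step 2.} In this step, we show that $m\mathbf N$ is b-Cartier.\smallskip

It suffices to show that $m\mu\in\zz$, where $\mu$ is the coefficient of $\mathbf N$ at a prime divisor on a smooth model of $V$. We cut this model down to a general curve $Q$, meeting the divisor at a point with local parameter $t$. By the definition of the discriminant, $\mu$ is the largest number for which $t^{-m\mu}\omega\wedge(dt/t)^m$ has poles of order at most $m$ along all divisors over that point. This number is multiplied by the ramification index under base change. It is unchanged by finite crepant covers and by products with a constant pair. By~\cite[proof of Theorem 1.1]{FG14}, it is also unchanged by taking the residue on a minimal lc center. So we may compute it with $\omega_F$.

Choose a Galois cover $Q'\to Q$ that lifts to $V'$, with ramification index $r$ at our point such that $rm\mu\in\zz$. Let $z\in Q'$ be a preimage, with local parameter $u$. Let $\sigma$ generate the inertia group, so that $(\sigma^*u/u)(z)=\zeta_r$. By Step 1, $\sigma$ lifts to a birational self-map $h$ of $F'\times_{V'}Q'$ fixing $\omega_F$.

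Near $z$, this family has a dlt model that is log Calabi--Yau over $Q'$, whose boundary is the horizontal boundary plus the reduced fiber. Such a model is obtained from a log resolution by~\cite[Theorem 1.1]{HX13}, after subtracting a small multiple of the fiber to make the pair klt. By the description of $\mu$, the form
\[
\eta=u^{-rm\mu}\,\omega_F\wedge(du/u)^m
\]
is a generator on this model. The map $h$ multiplies $\eta$ by a unit with value $\zeta_r^{-rm\mu}$ at $z$. A minimal lc center over $z$ has dimension at most $e$ and coefficients in $\Phi_\lambda$. By Theorem~\ref{thm:residue}(1) and Theorem~\ref{thm:input}, we get $\zeta_r^{-rm\mu}=1$. Thus, $m\mu\in\zz$.\smallskip

\noindent\textit{Step 3.} In this step, we control the discriminant.\smallskip

Let $P\subset V$ be a prime divisor, with coefficient $1-s$ in $B_V$. Take a component of $g^*P$ dominating $P$, with multiplicity $l$ and with coefficient $b=1-r/k$ in $B$. By Step 2, $m(K_X+B+sg^*P)$ is Cartier over the generic point of $P$. So $b+ls\in\frac1m\zz\cap[0,1]$. If $b+ls=1$, then $s=r/(kl)$. Otherwise, $b\leq1-1/m$, so $k\leq m$ and $(m\cdot m!)\,ls\in\zz$. In both cases, $1-s\in\Phi_{m\cdot m!}$.
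\end{proof}

\section{Lifting complements}

In this section, we adapt the lifting argument of~\cite[Proposition 6.7]{Bir19} to coefficients in $\Phi_\lambda$.

\begin{lemma}\label{lem:lift}
Let $X\to Z$ be a contraction, considered near a point $z\in Z$. Let $(X,B)$ be an lc pair with coefficients in $\Phi_\lambda$ and $-(K_X+B)$ nef over $Z$. Let $(X,\Delta)$ be a plt pair such that:
\begin{itemize}
\item $E=\lfloor\Delta\rfloor$ is a component of $\lfloor B\rfloor$ mapping to $z$;
\item $\Delta\geq\{B\}$; and
\item $-(K_X+\Delta)$ is ample over $Z$.
\end{itemize}
If $\lambda$ divides $N$, then every $N$-complement of $(E,B_E)$ extends to an $N$-complement of $(X,B)$ over $z$.
\end{lemma}

\begin{proof}
Let $p\colon X'\to X$ be a log resolution, with log pull-backs $B'$ and $\Delta'$, and let $E'$ be the strict transform of $E$. We choose $K_{X'}$ with coefficient $-1$ at $E'$. Set
\[
L=-N(K_{X'}+B')\quad\text{and}\quad M=\lceil L-(\Delta'-E')\rceil.
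\]
Then, $M-E'=K_{X'}+\lceil L-(K_{X'}+\Delta')\rceil$. By Kawamata--Viehweg vanishing, all sections of $M|_{E'}$ lift to $X'$. The coefficients of $\Delta'-E'$ are smaller than $1$, so $M|_{E'}\geq\lfloor L|_{E'}\rfloor$.

An $N$-complement $B_E^+$ is given by a rational function $s_E$ with divisor $N(K_E+B_E^+)$. This function is a section of $\lfloor L|_{E'}\rfloor$, so it lifts to a section $s$ of $M$. For a coefficient $b=1-r/k<1$ of $B$, we have
\[
\{-Nb\}=\{Nr/k\}\leq1-1/k\leq b.
\]
As $\Delta\geq\{B\}$, it follows that $p_*M\leq-N(K_X+B)$. Hence, the divisor $B^+$ defined by $N(K_X+B^+)=\operatorname{div}(s)$ satisfies $B^+\geq B$. It induces $B_E^+$ on $E$.

By inversion of adjunction, $(X,B^+)$ is lc near $E$. For $0<\epsilon<1$, the pair $(X,(1-\epsilon)B^++\epsilon\Delta)$ is plt near $E$, and its log canonical divisor is anti-ample over $Z$. By the connectedness theorem, it is plt over $z$. Letting $\epsilon\to0$, we see that $(X,B^+)$ is lc over $z$.
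\end{proof}

\section{Proof of the theorems on complements}

We use the following form of~\cite[Theorem 1.10]{Bir19}. Let $(V,B_V,\mathbf N)$ be a projective generalized lc pair such that $V$ is of Fano type, $\dim V\leq e$, $B_V$ has coefficients in $\Phi_{m\cdot m!}$, $m\mathbf N$ is b-Cartier, and $-(K_V+B_V+\mathbf N_V)$ is nef. Then, it has an $n$-complement $B_V^+\geq B_V$, where $n=n(e,m)$.

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
Set $m=I(e,\lambda)$ and $N=\lcm(m,n(e,m))$. We argue by induction on $\dim X$, under the weaker assumption that $(X,\{B\})$ is of Fano type.\smallskip

\noindent\textit{Step 1.} In this step, we reduce to the case in which $(X,B+R)$ is dlt and $R$ is semi-ample.\smallskip

We pass to a $\qq$-factorial dlt modification of $(X,B+R)$, and we move all divisors of coefficient $1$ into $B$. Then, $(X,B)$ and $(X,B+R)$ have the same lc places, so any $N$-complement of $(X,B)$ is as required. The pair $(X,\{B\})$ is still of Fano type. To see this, pull back $(1-\epsilon)(B+R)+\epsilon\Delta_0$, where $\Delta_0\geq\{B\}$ is a klt log Fano boundary on the original variety and $\epsilon>0$ is small.

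Next, we run an $R$-MMP. Since $R$ contains no lc center, this preserves the dlt condition. It also preserves the Fano type condition. As $R\sim_\qq-(K_X+B)$, complements pull back along this MMP by the negativity lemma. Thus, we may assume that $R$ is semi-ample. Let $g\colon X\to V$ be its ample model.\smallskip

\noindent\textit{Step 2.} In this step, we treat the case in which some lc center does not dominate $V$.\smallskip

Choose $0\leq R'\sim_\qq R$ containing such a center. Let $\Delta_0\geq\{B\}$ be a klt boundary with $-(K_X+\Delta_0)$ ample. Set $\Delta_\epsilon=(1-\epsilon)B+\epsilon\Delta_0$, and let $t$ be the lc threshold of $R'$ with respect to $(X,\Delta_\epsilon)$. Then, $t\to0$ as $\epsilon\to0$. Computing on a fixed log resolution, we see that for small $\epsilon$ every lc place of $(X,\Delta_\epsilon+tR')$ is an lc place of $(X,B)$. Furthermore,
\[
-(K_X+\Delta_\epsilon+tR')\sim_\qq(1-\epsilon-t)R-\epsilon(K_X+\Delta_0)
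\]
is ample. By tie-breaking~\cite[Proposition 8.7.1]{Kol07}, there is an lc boundary $\Delta\geq\Delta_\epsilon$ with $-(K_X+\Delta)$ ample and with a unique lc place $E$, which is an lc place of $(X,B)$.

If $E$ is exceptional, we extract it and pull back $(X,B)$, $(X,\Delta)$, and $R$. The divisor $-E$ is relatively ample. So we can restore the ampleness of $-(K_X+\Delta)$ by moving $\Delta$ slightly towards the sum of $E$ and the strict transform of $\Delta_\epsilon$. We are then in the setting of Lemma~\ref{lem:lift}.

The pair $(E,B_E+R|_E)$ has the same source as $(X,B+R)$. At a codimension $1$ point of $E$ where $B_E$ has coefficient less than $1$, we have $B=E+\{B\}\leq\Delta$. Hence, $\{B_E\}\leq\Delta_E$, and $(E,\{B_E\})$ is of Fano type. By induction, $(E,B_E)$ has an $N$-complement, which extends by Lemma~\ref{lem:lift}.\smallskip

\noindent\textit{Step 3.} In this step, we treat the case in which every lc center dominates $V$.\smallskip

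If $V$ is a point, then $R=0$, and we apply Theorem~\ref{thm:index}. Otherwise, we apply Proposition~\ref{prop:cbf}. The variety $V$ is of Fano type, so $(V,B_V,\mathbf N)$ has an $n(e,m)$-complement $B_V^+$. The boundary $B^+=B+g^*(B_V^+-B_V)$ is lc, because its discriminant b-divisor has coefficients at most $1$. It satisfies $N(K_X+B^+)\sim0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:12}]
Steps 1 and 2 above apply with $N=12$. In Step 3, $V$ is a point, since $e=0$. So we may assume that $(X,B)$ is a dlt log Calabi--Yau pair with standard coefficients, $(X,\{B\})$ is of Fano type, and $\ecoreg(X,B)=0$. By Lemma~\ref{lem:splitting}(3), a minimal lc center $S$ is a terminal quasi-\'etale quotient of $A$, and $B_S=0$.

Let $(X_1,B_1)$ be the cover of Lemma~\ref{lem:cover} for $m=2$. Then, $X_1$ is of Fano type, and so rationally connected. A minimal lc center over $S$ is a finite crepant cover of $S$ with effective boundary. Thus, it is quasi-\'etale over $S$, and its splitting is an abelian variety $A'$ isogenous to $A$.

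Suppose that $A'^+\neq0$. We apply Theorem~\ref{thm:abelian} to $(X_1,B_1)$ with $m=2$. The quotient $A'^+/\Gamma$ is rationally connected, so some $h\in\Gamma$ has age $a\in(0,1)$ at a fixed point in $A'^+$. The element $h$ fixes the square of the volume form of $A'$. Together with~\eqref{eq:elliptic}, this gives $12a\in\zz$, contradicting Lemma~\ref{lem:age}.

Hence, $A$ is isogenous to a product of elliptic curves. By~\eqref{eq:elliptic}, $12$ is admissible for $S$. Lemma~\ref{lem:cover} gives $12(K_X+B)\sim0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
By~\cite[proof of Lemma 1]{Xu14}, some plt blow-up $X'\to X$ of $x$ extracts an lc place $E$ of $(X,R)$. The pair $(E,\operatorname{Diff}_E(0))$ is klt and log Fano, with standard coefficients. By adjunction, it has a $\qq$-complement whose source is an abelian variety. Theorem~\ref{thm:12} gives a $12$-complement. We extend it by Lemma~\ref{lem:lift}, with $B=\Delta=E$, and push it forward to $X$.
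\end{proof}

\section{Examples}

In this section, we show that the constants are optimal and that the hypotheses are needed.

We use the following construction. Let $(V,D_V)$ be a log smooth reduced pair with $K_V+D_V\sim0$. Let $\mu_k$, with $k\geq2$, act on the pair, faithfully on its log volume form. Let $\mu_k$ permute the coordinates of $\pp^{2k-1}$ in two cycles of length $k$. The latter action is free in codimension $1$, is free on the torus-fixed points, and preserves the toric volume form. We give $\pp^{2k-1}$ its toric boundary and set
\[
(X,D)=\big((V,D_V)\times\pp^{2k-1}\big)/\mu_k.
\]
This is a reduced log Calabi--Yau pair of index $k$ with the same source as $(V,D_V)$. It is rationally connected if $V/\mu_k$ is. If $V$ is Fano, then $(X,(1-1/l)D)$ is of Fano type for every $l\geq1$. For $N<l$, the only possible $N$-complement of this pair is $D$.

\begin{example}\label{ex:12}
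Let $V=(\pp^2)^n$ with $n\geq2$, and take a smooth cubic in each factor. Let the first two cubics be $y^2=x^3+x$ and $y^2=x^3+1$, with their actions of $\mu_4$ and $\mu_3$. The construction for $\mu_{12}$ gives a pair of index $12$ whose source is a product of $n$ elliptic curves. For $l\geq12$, the pair $(X,(1-1/l)D)$ satisfies the hypotheses of Theorem~\ref{thm:12} and has no $N$-complement with $N<12$.

If $l>N(\dim X,1)$, then Theorem~\ref{thm:comp} shows that every lc place of a $\qq$-complement is an lc place of $(X,D)$. So the absolute coregularity is $n$, and the bounds of~\cite{FFMP25} for these pairs depend on $n$.
\end{example}

\begin{example}\label{ex:1260}
Let $J_n$ be an abelian variety with complex multiplication by $\zz[\zeta_n]$, whose CM type consists of the units smaller than $n/2$. For $n=4,5,7,9$, this type is primitive, so $J_n$ is simple. The ages of $\zeta_n$ are $\frac14,\frac35,\frac67,\frac79$. Hence, $J_n/\mu_n$ is uniruled, and it is rationally connected because $J_n$ is simple~\cite{KL09}. We apply the construction to $V=J_4\times J_5\times J_7\times J_9$ and $\mu_{1260}$. We obtain a rationally connected reduced pair of index $1260$ whose source is abelian.
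\end{example}

\begin{example}\label{ex:needed}
For an odd prime $p$, let $\mu_p$ act on $J_p$, and on an elliptic curve by translations. The quotient of the product is smooth, with essential coregularity $0$ and index $p$. So Theorem~\ref{thm:index} fails without rational connectedness.

Next, take $V=\pp^n$ with the Fermat hypersurface of degree $n+1$, where $n\geq4$, and let $\mu_{n+1}$ rescale one coordinate. The construction gives Fano type pairs with standard coefficients and no $N$-complement for $N\leq n$. They have a $\qq$-complement whose source is irreducible Calabi--Yau. So the dimensions of such factors cannot be ignored.

Finally, the pair $(\pp^n,\frac{n+1}{n+2}\sum_{i=1}^{n+2}H_i)$, with general hyperplanes $H_i$, has index $n+2$, and its only factor is $F$. The substitution $x_j=u_j\prod_{i<j}(1-u_i)$, which factors Dirichlet's integral into beta integrals, makes it crepant birational to a product of log Calabi--Yau curves. Thus, $\dim F$ cannot be ignored, nor replaced with the largest dimension in a birational product decomposition.
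\end{example}

\begin{example}\label{ex:coreg1}
For $\lambda=1$, the construction applied to an elliptic curve with its $\mu_6$-action has coregularity $1$ and index $6$. For $\lambda\geq2$, set $n=2\lambda-1$. The form
\[
(x^n-1)^{-1}(dx\wedge dy/y)^\lambda
\]
defines a log Calabi--Yau pair on $\pp^1\times\pp^1$ of Weil index $\lambda$ and coregularity $1$. The action $(x,y)\mapsto(\zeta_nx,\zeta_ny)$ is free in codimension $1$. It is faithful on the form, as $\gcd(\lambda,n)=1$. So the quotient has Weil index $\lambda$ and index $\lambda n$.

If $\lambda$ is odd, we multiply this quotient by the toric pair $(\pp^1)^3$ modulo the inversion of the torus. The latter is a reduced pair of coregularity $0$ and index $2$. In all cases, the resulting index is $\lambda'\max\{3,2\lambda-1\}$.
\end{example}

\end{document}
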